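\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{unnumberedtheorem}{Theorem}

\begin{document}
\title{Weight strings and Selmer dimensions for CM curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Martin's theorem that, for a projective hyperbolic curve with CM Jacobian over a number field, the global Selmer scheme of depth $n$ has asymptotically at most half the dimension of the local one. The relative error improves from $o(1)$ to $O(n^{-1/2})$. Under $\mathrm{SL}_2$, the weights of the graded Lie component $L_n$ fall into $O(\dim L_n/\sqrt n)$ arithmetic progressions. The Galois characters with non-zero $H^2$ are zeros of a single determinant, and we count them one progression at a time with Strassmann's theorem. No Iwasawa module or equidistribution theorem is used. Martin's equidistribution theorem follows from the same progressions by a telescoping sum.
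\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $k$ is a number field, $X/k$ is a smooth projective geometrically integral curve of genus $g\geq2$, and $b\in X(k)$. We assume that the Jacobian $J$ has complex multiplication over $\bar k$, and that $p$ is an odd prime above which $X$ has good reduction. Write $U=U^1\supset U^2\supset\cdots$ for the lower central series of the $\Q_p$-pro-unipotent \'etale fundamental group of $(X_{\bar k},b)$, and put
$$U_n=U/U^{n+1},\qquad L_n=U^n/U^{n+1},\qquad d_n=\dim L_n,\qquad D_n=d_1+\dots+d_n.$$

For suitable finite extensions $F/k$ and $E/\Q_p$, the group $G_F$ acts on $L_1\otimes E=V_pJ\otimes E$ through a sum of characters $\chi_1,\dots,\chi_{2g}$ with values in $1+p\cO_E$. Let $B$ be the group generated by their ratios, and $B_p$ its pro-$p$ completion. Then $L_n\otimes E$ is a sum of $d_n$ characters $\chi_1^nu$ with $u\in B$. Giving mass $1/d_n$ to each of these $u$, with multiplicity, defines a probability measure $\mu_n$ on $B_p$. Let $\mu$ be the Haar probability measure. The first result is \cite[Theorem~2.2]{Mar26}.

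\begin{unnumberedtheorem}[Theorem~\ref{conv}]
For each coset $A$ of an open subgroup of $B_p$ we have $\mu_n(A)\to\mu(A)$. Hence $\mu_n\to\mu$ weakly.
\end{unnumberedtheorem}

Now take any finite set $T$ of places of $k$ that includes the infinite places, the places above $p$ and the places of bad reduction. Let $G_{k,T}$ be the Galois group of the maximal extension of $k$ unramified outside $T$. The Selmer scheme $H^1_f(G_{k,T},U_n)$ parametrizes the classes that are crystalline above $p$. Its local counterpart at $v\mid p$ is isomorphic to $\Res_{k_v/\Q_p}U^{\dR}_{n,v}/F^0$ \cite[Proposition~3.1.10]{Bet23}. Here $U^{\dR}_{n,v}$ is the de Rham fundamental group of $X_{k_v}$ in depth $n$, with the Hodge filtration of \cite{Woj93,Kim09}. The main result is \cite[Theorem~4.4]{Mar26}, with explicit error terms in place of $o(D_n)$. Implied constants never depend on $n$.

\begin{unnumberedtheorem}[Theorem~\ref{thm}]
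As $n\to\infty$,
\begin{align*}
\dim H^1_f(G_{k,T},U_n)&\leq\tfrac12[k:\Q]D_n+O(D_n/\sqrt n),\\
\dim\prod_{v\mid p}\Res_{k_v/\Q_p}U^{\dR}_{n,v}/F^0&=[k:\Q]D_n-O(g^n),
\end{align*}
and $g^n=o(D_n)$. So the first dimension is smaller than the second for all large $n$, and their ratio has limit superior at most $1/2$.
\end{unnumberedtheorem}

The difficulty is to show that $H^2(G_{k,T},L_n)$ has dimension $o(d_n)$. We do this in three steps.
\begin{enumerate}
\item The space $L_n$ is graded by weights in $\Z^g$. In each coordinate direction, a copy of $\mathrm{SL}_2$ cuts the weights into $s_n=O(d_n/\sqrt n)$ arithmetic progressions, which we call strings (Lemma~\ref{strings}).
\item A cocycle with values in a character is a solution of a linear system. So $H^2$ vanishes wherever a certain determinant does not (Lemma~\ref{matrix}). The unit theorem provides a point where this determinant is non-zero (Lemma~\ref{point}).
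\item Strassmann's theorem charges a bounded number of zeros of the determinant to each string. Hence $\dim H^2=O(s_n)$ (Theorem~\ref{estimate}).
\end{enumerate}

The dimension inequality was conjectured over $\Q$ by Kim \cite[Conjecture~1]{Kim09}. Coates and Kim \cite{CK10} proved it for the metabelian quotient of $U$ in the CM case. The idea of trapping the bad characters in the zero set of a power series, and counting them along lines, is theirs. Martin \cite{Mar26} reached the full group $U_n$ by bringing in the symplectic character formula of \cite{Fil13}, which we also use. That proof passes from $H^2$ to an Iwasawa class module, through local and Poitou--Tate duality and purity at every finite place, and quotes the theorem that this module is torsion. Step (2) replaces all of this. It then combines Weyl's criterion, the Haar nullity of analytic sets and a compactness argument for zero sets that move with $n$. Steps (1) and (3) replace these by a count at fixed $n$. The passage from $H^2$ to Selmer schemes is the standard one of \cite{Kim09,CK10,Mar26}.

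For $k=\Q$, Zehavi \cite{Zeh26} has since proved the inequality without the CM hypothesis, with $\dim H^2=O(d_nn^{-1/(2g^2+g+1)})$. That proof uses noncommutative Iwasawa theory and the Ardakov--Wadsley theorem on affinoid Verma modules. It also bounds multiplicities by integrating the character formula, as we do in Lemma~\ref{strings}. Our argument covers only CM curves.

The individual devices are classical. Step (1) is modelled on Erd\H{o}s's treatment of the Littlewood--Offord problem \cite{Erd45} and on the use of $\mathfrak{sl}_2$ in Sperner theory \cite{Pro82}. The matrix in step (2) consists of Fox derivatives \cite{Fox53}; see \cite{Hir97} for their use with families of characters and \cite{Ngu84} for their use in Iwasawa theory. Lemma~\ref{point} is a form of the weak Leopoldt theorem for the cyclotomic tower \cite{Iwa73}, and we prove it directly. In step (3), the Noetherian argument for uniformity is as in \cite{DD88}, and the coordinatewise count is that of the Schwartz--Zippel lemma \cite{Sch80}.

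Section~\ref{weights} constructs the strings, Section~\ref{second} bounds $H^2$ over $F$, and Section~\ref{comparison} compares the Selmer dimensions.

\section{Strings of Lie weights}\label{weights}
\subsection{Setup}\label{setup}
Let $V=L_1=V_pJ$, and let $x_1,y_1,\dots,x_g,y_g$ be a symplectic basis for the Weil pairing, over any extension of $\Q_p$. By Labute's theorem \cite{Lab70} (see \cite[Section~2]{CK10} for the \'etale version), the graded Lie algebra $\bigoplus_nL_n$ is presented over that field by these generators and the one relation
\begin{equation}\label{relation}
[x_1,y_1]+\dots+[x_g,y_g]=0.
\end{equation}
Let $e_1,\dots,e_g$ be the standard basis of $\Z^g$. Give $x_i$ the \emph{weight} $e_i$ and $y_i$ the weight $-e_i$. The relation has weight $0$, so $L_n$ is graded by $\Z^g$. The multiplicity $m_n(w)$ of the weight $w$ in $L_n$ depends only on the presentation, and not on the basis chosen.

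By the CM hypothesis, $\mathrm{End}(J_{\bar k})\otimes\Q$ contains a commutative semisimple algebra $K$ such that $V$ is free of rank one over $K\otimes\Q_p$. If these endomorphisms are defined over $F$, then $G_F$ acts through $(K\otimes\Q_p)^\times$. So it acts by characters $\chi_1,\dots,\chi_{2g}$ over a finite extension $E/\Q_p$ that splits $K$. Put $\cO=\cO_E$, and enlarge $F$ until the $\chi_j$ take values in $1+p^2\cO$. If they already took values in the torsion-free group $1+p\cO$, this changes neither $B$ nor $\mu_n$.

Pick an eigenvector $x_1$ for $\chi_1$ and an eigenvector $y_1$ with $\langle x_1,y_1\rangle=1$, and continue in the orthogonal complement. This gives a symplectic basis of eigenvectors. The characters of $x_i$ and $y_i$ have product $\cyc$, so $\cyc(G_F)\subset1+p^2\Z_p$. In particular $F$ is totally imaginary. Let $\kappa$ be the square root of $\cyc$ with values in $1+p^2\Z_p$. Then $x_i$ and $y_i$ have characters $\kappa\psi_i$ and $\kappa\psi_i^{-1}$, for some $\psi_i\colon G_F\to1+p^2\cO$. Galois acts by Lie algebra automorphisms, so
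\begin{equation}\label{decomp}
L_n\otimes E\simeq\bigoplus_{w\in\Z^g}E(\kappa^n\psi^w)^{m_n(w)},\qquad \psi^w=\psi_1^{w_1}\cdots\psi_g^{w_g}.
\end{equation}

\subsection{Strings and equidistribution}
An \emph{$i$-string} is a finite progression $w,\,w+2e_i,\,\dots,\,w+2le_i$ in $\Z^g$. Put $\lambda=g+\sqrt{g^2-1}$.

We quote the following analogue of Witt's formula \cite[Proposition~4.4]{Fil13}. Define polynomials $P_m$ by $P_m(\alpha+\alpha^{-1})=\alpha^m+\alpha^{-m}$. The trace of $h\in\mathrm{Sp}_{2g}(\C)$ on the degree $n$ part of the complex Lie algebra presented by \eqref{relation} is
\begin{equation}\label{witt}
\frac1n\sum_{l\mid n}\mathrm{Mob}(l)\,P_{n/l}(\Tr h^l),
\end{equation}
where $\mathrm{Mob}$ is the M\"obius function.

\begin{lemma}\label{strings}
We have $d_n\sim\lambda^n/n$. For each $i$, the multiset of weights of $L_n$ can be partitioned into $i$-strings, whose number $s_n$ is independent of $i$ and satisfies $s_n=O(d_n/\sqrt n)$.
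\end{lemma}
\begin{proof}
Let $\mathrm{SL}_2$ act on the span of $x_i,y_i$ and fix the other generators. It preserves \eqref{relation}, so it acts on $L_n\otimes E$, and it preserves the coordinates $w_j$ with $j\neq i$. Fix these coordinates and decompose the corresponding subspace into irreducibles. On the irreducible of dimension $l+1$, the coordinate $w_i$ takes each of the values $-l,-l+2,\dots,l$ once. Its weights thus form an $i$-string with exactly one member satisfying $w_i\in\{0,1\}$. The number of strings is therefore
$$s_n=\sum_{w:\ w_i\in\{0,1\}}m_n(w),$$
which by symmetry does not depend on $i$.

This is the sum of two Fourier coefficients of $c_n(\phi)=\sum_wm_n(w)e^{\sqrt{-1}\,w_i\phi}$. The function $c_n$ is given by \eqref{witt} for a diagonal $h$ with
$$\Tr h^l=c_1(l\phi)=2g-2+2\cos l\phi\in[0,2g].$$
For $0\leq s\leq2g$ we have $|P_m(s)|\leq2+(\lambda s/2g)^m$. Indeed, the solutions of $\alpha+\alpha^{-1}=s$ have modulus $1$ if $s\leq2$, and otherwise the larger one is $\frac s2(1+\sqrt{1-4/s^2})\leq\lambda s/2g$. Hence, uniformly in $\phi$,
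$$c_n(\phi)=\tfrac1nP_n(c_1(\phi))+O(\lambda^{n/2}).$$
Taking $\phi=0$ gives $d_n\sim\lambda^n/n$. For $|\phi|\leq\pi$ we have $1-\cos\phi\geq\phi^2/5$, so $c_1(\phi)/2g\leq e^{-\phi^2/(5g)}$. Therefore
\[
s_n\leq\frac1\pi\int_{-\pi}^{\pi}|c_n(\phi)|\,d\phi
\leq\frac{\lambda^n}{\pi n}\int_{-\infty}^{\infty}e^{-n\phi^2/(5g)}\,d\phi+O(\lambda^{n/2})
=O\Bigl(\frac{d_n}{\sqrt n}\Bigr).\qedhere
\]
\end{proof}

Equidistribution follows at once. It is not used in the later sections.

\begin{theorem}\label{conv}
For each coset $A$ of an open subgroup $H\subset B_p$ we have $\mu_n(A)\to\mu(A)$. Hence $\mu_n\to\mu$ weakly.
\end{theorem}
\begin{proof}
By \eqref{decomp}, an $i$-string contributes to $\mu_n$ a progression $u,u\psi_i^2,\dots,u\psi_i^{2l}$ in $B$. Multiplying it by $\psi_i^2$ removes one term and adds one, so
$$|\mu_n(\psi_i^{-2}A)-\mu_n(A)|\leq s_n/d_n\longrightarrow0.$$
The group $B$ is generated by the $\psi_i^{\pm1}\psi_1^{-1}$, and $B_p/H$ has odd order, so $B_p/H$ is generated by the $\psi_i^2$. Thus the masses of any two cosets of $H$ differ by $o(1)$, and each tends to $1/[B_p:H]$. Weak convergence follows because locally constant functions are uniformly dense among the continuous functions on $B_p$.
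\end{proof}

\section{Second cohomology estimate}\label{second}
Enlarge $T$ to $T'$ by adding the places that ramify in $F$, and let $S$ consist of the places of $F$ above $T'$. Then $G=G_{F,S}$ is an open subgroup of $G_{k,T'}$, and $\kappa$ and the $\psi_i$ are characters of $G$. We write $h^j$ for the dimension of the continuous cohomology group $H^j$ over the field of coefficients.

We use Tate's Euler characteristic formula \cite[Lemma~2]{Jan89}. Let $k'$ be a number field, $\Sigma$ a finite set of places containing those above $p$ and $\infty$, and $W$ a $p$-adic representation of $G_{k',\Sigma}$. With $c_v$ denoting complex conjugation at $v$, the formula reads
\begin{equation}\label{euler}
(h^1-h^0-h^2)(G_{k',\Sigma},W)=\tfrac12[k':\Q]\dim W-\tfrac12\sum_{v\text{ real}}\Tr(c_v\mid W).
\end{equation}
For a character of $G$, the right side equals $r_2:=[F:\Q]/2$.

\subsection{Cocycle determinant}
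Write $\kappa=(1+p)^{a_0}$ and $\psi_i=\exp(pa_i)$, with continuous homomorphisms $a_0\colon G\to\Z_p$ and $a_i\colon G\to p\cO$. Let $R=\cO[[t_0,\dots,t_g]]$, with maximal ideal $\mathfrak m$. Since $p^j/j!\in\Z_p$ for all $j$, the formula
$$\Theta(\sigma)=(1+t_0)^{a_0(\sigma)}\exp\bigl(a_1(\sigma)t_1+\dots+a_g(\sigma)t_g\bigr)$$
defines a continuous character $\Theta\colon G\to1+\mathfrak m$. By a \emph{point} we mean a tuple $z=(z_0,\dots,z_g)$ in a finite extension $E'/E$, with all $|z_j|<1$. Substituting $t=z$ in $\Theta$ gives a character $\theta_z$ of $G$. In particular,
\begin{equation}\label{special}
\theta_z=\kappa^n\psi^w\qquad\text{for}\qquad z=\bigl((1+p)^n-1,\ pw_1,\dots,pw_g\bigr).
\end{equation}

\begin{lemma}\label{matrix}
There are an integer $r\geq 0$ and a matrix $M$ over $R$, possibly with infinitely many rows, such that $h^2(G,\theta_z)=r-\rank M(z)$ at every point $z$.
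\end{lemma}
\begin{proof}
By Hermite's theorem $G$ has finitely many quotients of order $p$, so its maximal pro-$p$ quotient is finitely generated. Write that quotient as $\Phi/\mathcal N$, where $\Phi$ is the free pro-$p$ group on $\sigma_1,\dots,\sigma_q$. The character $\Theta$ factors through $\Phi/\mathcal N$, because $1+\mathfrak m$ is pro-$p$. So does every continuous cocycle $c\colon G\to E'(\theta_z)$, because $(c,\theta_z)$ is a homomorphism to the pro-$p$ group $p^{-j}\cO_{E'}\rtimes(1+\mathfrak m_{E'})$ for some $j$.

The group $R^q\rtimes(1+\mathfrak m)$ is also pro-$p$. By freeness there is a continuous homomorphism $(\partial,\Theta)$ from $\Phi$ to it such that $\partial\sigma_1,\dots,\partial\sigma_q$ is the standard basis of $R^q$. Thus $\partial(\sigma\tau)=\partial\sigma+\Theta(\sigma)\partial\tau$. Let $M$ be the matrix with rows $\partial\nu$ for $\nu\in\mathcal N$.

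A continuous cocycle on $\Phi$ is determined by its values on the generators. So the continuous cocycles $\Phi\to E'(\theta_z)$ are exactly the maps $\sigma\mapsto(\partial\sigma)(z)\cdot\xi$, one for each $\xi\in(E')^q$. Such a map descends to $\Phi/\mathcal N$ if and only if it vanishes on $\mathcal N$, that is, $M(z)\xi=0$. Hence the cocycles on $G$ form a space of dimension $q-\rank M(z)$. This dimension is also $h^1+1-h^0$, which equals $1+r_2+h^2$ by \eqref{euler}. Take $r=q-1-r_2$.
\end{proof}

\begin{lemma}\label{point}
There is a point $z^*=(z_0,0,\dots,0)$ with $h^2(G,\theta_{z^*})=0$.
\end{lemma}
\begin{proof}
For a finite place $v$, the field $F_v$ has only finitely many roots of unity, so $a_0$ is non-zero on the decomposition group at $v$. Choose a root of unity $\zeta$ of $p$-power order so large that $\varepsilon=\zeta^{a_0}$ is non-trivial on the decomposition group of every finite $v\in S$. For $z_0=\zeta(1+p)^2-1$ we get $\theta_{z^*}=\varepsilon\cyc$.

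Let $F'/F$ be the cyclic extension cut out by $\varepsilon$. Write $C$ for its Galois group, $C_v\subset C$ for the decomposition groups, and $\mathcal U$ for the $S$-units of $F'$. Kummer theory with the finiteness of the class group, and Dirichlet's unit theorem, give isomorphisms of $C$-modules \cite[Chapter~VIII]{NSW08}
$$H^1(G_{F',S},\Q_p(1))\simeq\mathcal U\otimes\Q_p,\qquad(\mathcal U\otimes\Q)\oplus\Q\simeq\bigoplus_{v\in S}\Q[C/C_v].$$
By inflation--restriction, $h^1(G,\varepsilon\cyc)$ is the multiplicity of the non-trivial character $\varepsilon^{-1}$ in $\mathcal U\otimes E(\zeta)$. Each of the $r_2$ infinite places contributes $1$ to it, and each finite place contributes $0$. So $h^1=r_2$, and \eqref{euler} gives $h^0+h^2=0$.
\end{proof}

By the two lemmas, $M(z^*)$ has rank $r$. Fix an $r\times r$ minor $\Delta\in R$ of $M$ with $\Delta(z^*)\neq0$, taking $\Delta=1$ if $r=0$. Then the series $\Delta(t_0,0,\dots,0)$ is non-zero, and at every point $z$
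\begin{equation}\label{vanish}
h^2(G,\theta_z)\leq r,\qquad\text{with}\quad h^2(G,\theta_z)=0\quad\text{if }\Delta(z)\neq0.
\end{equation}

\subsection{Zeros on lines}
Strassmann's theorem \cite[Chapter~4]{Cas86} concerns a series $\sum_j\beta_jx^j$ over $E$ with $\beta_j\to0$. It says that if $|\beta_j|<\max_{l\leq N}|\beta_l|$ for all $j>N$, then the series has at most $N$ zeros in $\Z_p$.

\begin{lemma}\label{lines}
There is an $N$ with the following property. If elements of $p\Z_p$ are substituted for all but one of the variables of $\Delta$, then the resulting series is either zero or has at most $N$ zeros in $p\Z_p$.
\end{lemma}
\begin{proof}
It suffices to find an $N$ for each choice of the remaining variable $t_i$. Write $\Delta=\sum_jA_jt_i^j$, where the $A_j$ lie in the power series ring over $\cO$ in the other variables. That ring is Noetherian, so for some $N$ every $A_j$ lies in the ideal $(A_0,\dots,A_N)$. After any substitution, the values $b_j\in\cO$ of the $A_j$ therefore satisfy $|b_j|\leq\max_{l\leq N}|b_l|$. Unless they all vanish, it follows that $|b_jp^j|<\max_{l\leq N}|b_lp^l|$ for $j>N$. Apply Strassmann's theorem to $\sum_jb_jp^jx^j$.
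\end{proof}

\subsection{Main estimate}
\begin{theorem}\label{estimate}
For all but at most $N$ values of $n$, we have $h^2(G,L_n)\leq rgNs_n$.
\end{theorem}
\begin{proof}
Put $f_n(w)=\Delta((1+p)^n-1,pw_1,\dots,pw_g)$. Since $\Delta(t_0,0,\dots,0)\neq0$, Lemma~\ref{lines} shows that $f_n(0)\neq0$ for all but at most $N$ values of $n$. Fix $n$ with $f_n(0)\neq0$, and call $w$ \emph{bad} if $f_n(w)=0$. By \eqref{decomp}, \eqref{special} and \eqref{vanish},
$$h^2(G,L_n)\leq r\sum_{w\text{ bad}}m_n(w).$$
Define the \emph{type} of a bad $w$ as the least $i\in\{1,\dots,g\}$ with $f_n(w_1,\dots,w_i,0,\dots,0)=0$. Suppose that an $i$-string contains a bad weight $w$ of type $i$. The series
$$x\longmapsto f_n(w_1,\dots,w_{i-1},x,0,\dots,0)$$
depends only on the string, and it does not vanish at $x=0$. It does vanish at the $i$-th coordinate of every bad weight of type $i$ in the string. By Lemma~\ref{lines}, the string contains at most $N$ such weights. Summing over the $s_n$ strings of Lemma~\ref{strings}, the bad weights of type $i$ have total multiplicity at most $Ns_n$. Now sum over the $g$ types.
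\end{proof}

\section{Descent and dimension comparison}\label{comparison}
\subsection{Cohomology over the base field}
\begin{prop}\label{hone}
We have $h^0(G_{k,T},L_n)=0$ for all $n\geq1$, and
$$h^1(G_{k,T},L_n)\leq\tfrac12[k:\Q]d_n+O(d_n/\sqrt n).$$
\end{prop}
\begin{proof}
The space $L_n$ is a quotient of $V^{\otimes n}$. By Weil's theorem, a Frobenius element at a place outside $T$ has no eigenvalue of complex modulus $1$ on it. Hence $h^0=0$.

Inflation is injective on $H^1$, so it is enough to bound $h^1(G_{k,T'},L_n)$, for which we use \eqref{euler}. Restriction to the open subgroup $G$ is injective on cohomology with $\Q_p$-coefficients. So $h^2(G_{k,T'},L_n)=O(s_n)$ by Theorem~\ref{estimate}.

At a real place $v$, the involution $c_v$ negates the Weil pairing, so its two eigenspaces in $V$ are isotropic. Take a symplectic basis with $c_vx_i=x_i$ and $c_vy_i=-y_i$. In the grading defined by this basis, $c_v$ acts on the weight $w$ part of $L_n$ by $(-1)^{(n-w_1-\dots-w_g)/2}$. This sign alternates along each string, so $|\Tr(c_v\mid L_n)|\leq s_n$. The claim follows since $s_n=O(d_n/\sqrt n)$.
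\end{proof}

\subsection{Dimension comparison}
We recall two standard facts about the schemes involved.
\begin{enumerate}
\item[(a)] If $H^0(G_{k,T},L_j)=0$ for all $j\leq n$, then $H^1(G_{k,T},U_n)$ is an affine scheme of dimension at most $\sum_{j\leq n}h^1(G_{k,T},L_j)$. It contains $H^1_f(G_{k,T},U_n)$ as a subscheme. See \cite[proof of Proposition~2]{Kim05} and \cite[Section~2]{Kim09}, or \cite[Sections~2--3]{Bet23}.
\item[(b)] The groups $F^0\subset U^{\dR}_{n,v}$ are defined over $k$ \cite{Woj93}. After base change along $k\hookrightarrow\C$, their Lie algebras become $F^0\mathfrak u\subset\mathfrak u$, where $\mathfrak u$ is the depth $n$ quotient of the complex Malcev Lie algebra of $\pi_1(X(\C),b)$, with its mixed Hodge structure \cite{Hai87}. The bracket of $\mathfrak u$ is a morphism of mixed Hodge structures, and its abelianization is $H_1=H_1(X(\C),\C)$ with the usual Hodge structure. Its graded pieces $\mathfrak u^j/\mathfrak u^{j+1}$ have dimension $d_j$ for $j\leq n$.
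\end{enumerate}

\begin{theorem}\label{thm}
As $n\to\infty$,
\begin{align*}
\dim H^1_f(G_{k,T},U_n)&\leq\tfrac12[k:\Q]D_n+O(D_n/\sqrt n),\\
\dim\prod_{v\mid p}\Res_{k_v/\Q_p}U^{\dR}_{n,v}/F^0&=[k:\Q]D_n-O(g^n),
\end{align*}
and $g^n=o(D_n)$. So the first dimension is smaller than the second for all large $n$, and their ratio has limit superior at most $1/2$.
\end{theorem}
\begin{proof}
Since $d_j\sim\lambda^j/j$ and $\lambda>g$, we have $\sum_{j\leq n}d_j/\sqrt j=O(D_n/\sqrt n)$ and $g^n=o(D_n)$. The global bound now follows from (a) and Proposition~\ref{hone}.

The local count is that of \cite[Section~3]{Kim09}. By (b), the iterated bracket is a surjection of mixed Hodge structures $H_1^{\otimes j}\to\mathfrak u^j/\mathfrak u^{j+1}$. As $F^1H_1=0$, the space $F^0(H_1^{\otimes j})=(F^0H_1)^{\otimes j}$ has dimension $g^j$. The functor $F^0$ is exact on mixed Hodge structures, so $\dim F^0\mathfrak u\leq g+\dots+g^n\leq2g^n$. Hence $U^{\dR}_{n,v}/F^0$ has dimension $D_n-O(g^n)$ over $k_v$. Weil restriction multiplies this dimension by $[k_v:\Q_p]$, and these degrees sum to $[k:\Q]$. This proves the local formula, and the last assertions follow by comparing the two estimates.
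\end{proof}

\end{document}
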